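\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\AA{{\mathbb A}}
\def\Ga{{\mathbb G}_a}
\def\cT{{\mathcal T}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\NF{{\rm NF}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\let\phi=\varphi

\begin{document}

\title{Unipotent Torsors and Existential Closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existential Ax--Kochen--Ershov principle for torsors under unipotent groups, over Hahn fields $k((t^{\QQ}))$ whose residue field has any finite degree of imperfection. If such a torsor is defined over a constant extension, and has a point in an immediate extension of it, then it specializes to a torsor with a rational point. The dimension of the group, its nilpotency class and the characteristic are arbitrary, and resolution of singularities is not used.
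\end{abstract}

\maketitle

\section{Introduction}
In this paper, we prove the existential Ax--Kochen--Ershov principle for torsors under unipotent groups, over imperfect Hahn fields. These torsors include all systems of additive equations with constant coefficients. Such equations account for the standard examples of defect, and for Kuhlmann's counterexample to the principle over henselian defectless fields.

\begin{Definition}
A field $M$ is existentially closed in an extension $N$, written $M\prec_{\exists}N$, if every finitely generated $M$-subalgebra of $N$ has an $M$-homomorphism to $M$.
\end{Definition}

Our valuations have rank at most 1 and are written as absolute values. The valuation ring and residue field of $L$ are $\cO_L$ and $\overline L$. An extension is immediate if it changes neither the value group nor the residue field. A valued field has no proper immediate extension if and only if it is spherically complete \cite{Ka}. If $k\subset\cO_M$ is a coefficient field and $\kappa$ is an extension of $k$, then $M\kappa$ denotes the quotient field of $M\otimes_k\kappa$ with the Gauss valuation. Its residue field is $\kappa$.

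Suppose that $M$ is spherically complete with divisible value group, and that $F$ is an extension with the same value group. Consider the following statement:
\begin{equation}\label{AKE}
\overline M\prec_{\exists}\overline F\mbox{ implies }M\prec_{\exists}F.
\end{equation}
In residue characteristic zero this is part of the theory of Ax, Kochen and Ershov. In characteristic $p>0$, Kuhlmann \cite{Ku3} proved it when $\overline M$ is perfect, and also when $F/M$ has no transcendence defect. It is open when $\overline M$ is imperfect. Fields $M$ of this kind occur as subquotients of ultrapowers of $\FF_q((t))$, whose theory is not known to be decidable. Kuhlmann \cite{Ku1} showed, by means of additive equations in several variables, that an imperfect henselian defectless field need not be existentially closed in its immediate extensions.

Work on the existential theory of $\FF_q((t))$, as in \cite{DS}, \cite{ADF} and \cite{AF}, takes parameters from a trivially or discretely valued field and uses resolution of singularities. Knaf and Kuhlmann \cite{KK} treat a trivially valued base after a purely inseparable extension of constants. For recent announcements on resolution, see \cite{PS}. We know of no deduction of (\ref{AKE}), or of our theorem, from resolution.

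We show the following (Theorem \ref{Main}). Suppose that $k$ is a coefficient field of $M$, that $[k:k^p]<\infty$ and that $k\prec_{\exists}\kappa$. Let $T$ be a torsor over $M\kappa$ under a unipotent $\kappa$-group $U$. Then
\begin{equation}\label{Tors}
\begin{array}{l}
\mbox{if $T$ has a point in an immediate extension of $M\kappa$,}\\
\mbox{then $T$ has a point in an extension $N$ with $M\prec_{\exists}N$.}
\end{array}
\end{equation}
This is what (\ref{AKE}) predicts for the equations of $T$. We do not prove (\ref{AKE}) for arbitrary equations, and we do not obtain the decidability of $\FF_q((t))$. Statement (\ref{Tors}) follows from \cite{Ku3} if $U$ is finite or $k$ is perfect. The new case is that of wound groups of positive dimension, where the given point can generate an extension with transcendence defect.

One cannot prove (\ref{Tors}) by specializing the coefficients of a Hahn series solution. Let $k$ be infinite, $M=k((t^{\QQ}))$ and $\kappa=k(\xi^{1/p^{\infty}})$, and suppose that $c\in k$ is not of the form $a^p-a$. As in Abhyankar's well known example,
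$$
y^p-y=\xi t^{-1}+c
$$
defines an immediate extension of $M\kappa$. It has no solution in $\kappa((t^{\QQ}))$, since $\sum_{i\ge1}(\xi t^{-1})^{1/p^i}$ solves the equation with $c=0$. The remedy here is to move $\xi$ to $\xi-ct$. In general, we move the coefficients of $T$ along a disc which is just large enough for $T$ to have nonconstant reduction. The main point is that on a suitable disc this reduction has an action of the additive group. The action removes the obstruction which lies in a finite central subgroup of $U$, and we then pass to the quotient.

Several ideas in the proof come from elsewhere. Best approximation by additive polynomials goes back to van den Dries and Kuhlmann \cite{DK}, and the degree estimate in Lemma \ref{Best} is the one familiar from Christol's theorem \cite{Ch}. Studying a torsor on the first disc where it is nonconstant follows the ramification theory of Abbes and Saito \cite{AS}. Comparing radii along Frobenius follows Christol and Dwork \cite{CD}. Coarsenings of ultrapowers are used in a similar way by Jahnke and Kartas \cite{JK}.

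\section{Abhyankar subfields and ultraproducts}\label{Setup}

Until Section \ref{Final} we fix the following data. The field $k$ is infinite of characteristic $p$, with a finite $p$-basis $b$. The field $M$ is spherically complete, with nontrivial divisible value group and coefficient field $k$. We have $k\prec_{\exists}\kappa$, and $b$ is also a $p$-basis of $\kappa$. The field $F$ is a spherically complete immediate extension of $M\kappa$, and $G$ is the relative algebraic closure of $M\kappa$ in $F$. Thus $G$ is henselian.

Let $R$ be a $k$-algebra or a $\kappa$-algebra with a submultiplicative nonarchimedean seminorm which is at most 1 on the constants. We call $R$ admissible if each $f\in R$ has a unique expression
\begin{equation}\label{Adm}
f=\sum_{0\le I<p}b^If_I^p,\qquad\mbox{and}\qquad\|f\|=\max\|f_I\|^p.
\end{equation}
For an admissible $\kappa$-algebra, the same then holds with any power $q$ of $p$ and any basis of $\kappa$ over $\kappa^q$. The reduction $\overline R=\{\|f\|\le1\}/\{\|f\|<1\}$ is admissible for the trivial norm.

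The field $F$ is admissible, since it is an immediate extension of its spherically complete subfield $\bigoplus b^IF^p$. The same applies to $M$. Hence $b$ is a $p$-basis of $M\kappa$, and so of $G$, and $G$ is admissible.

A chart is a subfield $E$ of $G$ which is finitely generated over $M$. Its residue field is finitely generated and separable over $k$, of transcendence degree ${\rm trdeg}_ME$. Coordinates on $E$ are elements $u_1,\ldots,u_m\in\cO_E$ which lift a separating transcendence basis. By the generalized stability theorem (Theorem 1.1 \cite{Ku2}) $M(u)$ is defectless, so the henselization $E^h$ is unramified over $M(u)^h$. This has the following consequences, for every power $q$ of $p$.
\begin{enumerate}
\item[a)] $\cO_{E^h}$ is a filtered colimit of smooth $\cO_M$-algebras.
\item[b)] The monomials in $b,u$ with exponents less than $q$ are an orthonormal basis of $E$ over $E^q$. Thus $ME^q$ is a chart, with coordinates $u^q$ and residue field $k\overline E^q$.
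\item[c)] The Hasse derivatives $D_{\nu}^{(i)}$ with respect to $u_{\nu}$ satisfy $|D_{\nu}^{(i)}f|\le|f|$.
\end{enumerate}
The flow in direction $\nu$ is the $M$-homomorphism $f\mapsto\sum_iD_{\nu}^{(i)}(f)\tau^i$. It restricts to the flow of $ME^q$ with parameter $\tau^q$. By (\ref{Adm}), every finite subset of $G$ is contained in $ME^q$ for some chart $E$.

The reduced ultraproduct of a family of valued fields is the ring of bounded sequences, modulo those whose absolute values tend to zero along the ultrafilter. We only use countably incomplete ultrafilters, so this is a spherically complete valued field. Let $\cN$ be the smallest class of valued extensions of $M$ which contains $M$ and is closed under reduced ultraproducts. By an embedding we will mean an isometric $M$-embedding.

\begin{Lemma}\label{Ultra}
Every $N\in\cN$ is admissible and satisfies $M\prec_{\exists}N$. There is an embedding of $G$ in some $N\in\cN$.
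\end{Lemma}

\begin{proof}
Condition (\ref{Adm}) passes to reduced ultraproducts. In particular $N/M$ is separable, so it suffices to show that a smooth affine $M$-scheme with an $N$-point has an $M$-point. The reduced ultraproduct of the $N_i$ is the residue field of their ultraproduct for a henselian valuation which is trivial on $M$. So a point over it lifts to the ultraproduct, and gives a point over some $N_i$. The assertion follows by induction.

If $\Sigma\subset\cO_G$ is finite, then $\cO_M[\Sigma]$ is flat of finite type over a valuation ring, and so is finitely presented. By a), its inclusion in $\cO_G$ factors through a smooth $\cO_M$-algebra. This algebra has a $\kappa$-point, hence a $k$-point, and hence an $\cO_M$-point. Taking the reduced ultraproduct over $\Sigma$ gives an $\cO_M$-homomorphism $\cO_G\rightarrow\cO_N$. It is isometric since $G^{\times}=M^{\times}\cO_G^{\times}$.
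\end{proof}

\section{Wound groups}

We recall the theory of Tits, from Appendix B of \cite{CGP} and Chapter V of \cite{Oe}. A smooth connected unipotent $\kappa$-group is wound if every morphism to it from $\AA^1$ is constant. This property is preserved by separable field extensions. Every smooth connected unipotent group $U$ has a split normal subgroup $U_s$ with wound quotient. A $U$-torsor $T$ has a point over a field if and only if $T/U_s$ does.

If $U\ne1$ is wound, then its largest smooth connected central $p$-torsion subgroup $C_U$ is nontrivial and $U/C_U$ is wound. A commutative $p$-torsion wound group is the kernel of a separable additive polynomial $\phi(y_1,\ldots,y_n)$ whose principal part $\phi^*=\sum_jc_jy_j^{p^{d_j}}$ has no nontrivial zero over $\kappa$. Here $c_jy_j^{p^{d_j}}$ is the term of highest degree in $y_j$.

\begin{Lemma}\label{Pres}
Suppose that $U$ is wound. Then there are a $U$-torsor $\cT$ over some $\AA^r_{\kappa}$ and polynomials
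\begin{equation}\label{Phi}
\Phi_i(x,y)=x_i+\phi_i(y_i)+f_i(x_1,\ldots,x_{i-1},y_1,\ldots,y_{i-1}),\qquad1\le i\le r,
\end{equation}
where $y_i$ is a block of variables, $\phi_i$ is as above and $f_i(x,0)=0$, with the following properties. Every $U$-torsor over a $\kappa$-algebra $R$ is isomorphic to $\cT_x$ for some $x\in R^r$. The isomorphisms $\cT_x\rightarrow\cT_{x'}$ correspond functorially to the solutions $y$ of $\Phi(x,y)=x'$, and $y=0$ corresponds to the identity.
\end{Lemma}

\begin{proof}
Write $C_U=\ker\phi_r$. Then $H^1(R,C_U)=R/\phi_r(R^n)$ and $H^2(R,C_U)=0$. By induction we have $\cT'$ and $\Phi'$ for $U/C_U$. Lift $\cT'$ to a $U$-torsor $\cT^0$ over $\AA^{r-1}$, and let $\cT_{(x,x_r)}$ be the twist of $\cT^0_x$ by the $C_U$-torsor $\phi_r^{-1}(x_r)$. Every $U$-torsor over $R$ has this form.

The liftings to $\cT^0$ of the universal isomorphism $\cT'_x\rightarrow\cT'_{\Phi'(x,y)}$ form a $C_U$-torsor, which we write as $\phi_r^{-1}(-f_r(x,y))$. The identity is a section of it over $y=0$, and after a translation this is the zero section. The liftings $\cT_{(x,x_r)}\rightarrow\cT_{(\Phi'(x,y),x_r')}$ then form the torsor $\phi_r^{-1}(x_r'-x_r-f_r)$.
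\end{proof}

\begin{Lemma}\label{Chain}
There is no infinite sequence $U_1\rightarrow U_2\rightarrow\cdots$ of isogenies with nontrivial kernels between wound groups.
\end{Lemma}

\begin{proof}
We may work over a separable closure of $\kappa$. The image of $C_{U_m}$ is contained in $C_{U_{m+1}}$, with equality for large $m$ by dimension. So we obtain sequences of isogenies between the $C_{U_m}$ and between the $U_m/C_{U_m}$. By induction on dimension, we may assume that the groups are commutative and $p$-torsion. A group which maps by an isogeny to a wound group is wound, so we may also assume that each kernel is $\ZZ/p$ or $\alpha_p$.

Write $U_1=\ker\phi$ with $\phi=\sum_j\psi_j(y_j)$, and let $\mu=\sum_j\log_p\deg\psi_j$. The kernel of $U_1\rightarrow U_2$ is $\FF_pa$ or $\alpha_pa$ for some vector $a\ne0$. Number the variables so that $a_1\ne0$ and $\deg\psi_1$ is largest among the $j$ with $a_j\ne0$. In the coordinates $y=z_1a+(0,z_2,\ldots,z_n)$ we have
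$$
\phi=\psi(z_1)+\sum_{j\ge2}\psi_j(z_j),\qquad\deg\psi\le\deg\psi_1.
$$
Here $\psi\ne0$ since $U_1$ is wound, and $\psi(z)$ is $\psi'(z^p-z)$ or $\psi'(z^p)$ for an additive $\psi'$. Thus $U_2$ is the kernel of $\psi'+\sum_{j\ge2}\psi_j$, which has a smaller $\mu$. This cannot continue indefinitely.
\end{proof}

\section{Normal forms}

We fix a wound group $U$ and a presentation (\ref{Phi}). We call $y$ an arrow from $x$ to $\Phi(x,y)$. By functoriality, composition and inversion of arrows are given by polynomials over $\kappa$. We fix $o\in\kappa^r$ and an identification $\cT_o=U$. The size of a tuple $x$ is $s(x)=\max(0,\log\|x\|)$, and $x$ is integral if $s(x)=0$. The letter $C$ denotes various constants which depend only on the presentation.

Write $\phi_i^*=\sum_jc_{ij}y_{ij}^{p^{d_{ij}}}$, and let $q_0=p^d$ be the largest of these exponents. For each $i$, the elements $c_{ij}b^{Ip^{d_{ij}}}$ with $0\le I<p^{d-d_{ij}}$ are linearly independent over $\kappa^{q_0}$. Extend them to a basis of $\kappa$ over $\kappa^{q_0}$. For an admissible $\kappa$-algebra $R$, let $\Lambda_{i,l}(R)$ be the $R^{q_0}$-span of those with $d_{ij}\le l$, and let $\Lambda'_{i,l}(R)$ be the span of the rest of the basis. Then $R$ is the orthogonal sum of these two groups, and
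$$
\Lambda_{i,l}(R)=\Big\{\sum_{d_{ij}\le l}c_{ij}z_j^{p^{d_{ij}}}\ \Big|\ z_j\in R\Big\}.
$$

Let $\tau$ be a finite set of variables. We say that $h\in R[\tau]^r$ is reduced if, for all $i$ and all $\alpha\ne0$, the coefficient of $\tau^{\alpha}$ in $h_i$ is in $\Lambda'_{i,l}(R)$, where $p^l$ is the largest power of $p$ dividing $\alpha$. An arrow $y$ over $R[\tau]$ is pointed if $y(0)=0$.

\begin{Lemma}\label{Normal}
For $x\in R[\tau]^r$ there is a unique pointed arrow from $x$ to a reduced element, which we denote by $\NF(x)$. Each of the following is at most $C$ times as large for $\NF(x)$ and the arrow as it is for $x$: the total degree, the degree in a given variable, and the largest number of variables in a monomial.
\end{Lemma}

\begin{proof}
We treat the coordinates in order. In the $i$-th coordinate, remove the $\Lambda$-component of each nonconstant term, beginning in highest degree, by subtracting $\phi_i$ of a tuple of monomials. This only introduces monomials which are $p$-power roots of the one removed. We obtain existence, and the bounds follow from (\ref{Phi}).

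If a pointed arrow $y$ joins two reduced elements and $y_i$ is its first nonzero block, then their $i$-th coordinates differ by $\phi_i(y_i)$. Its terms of highest degree are those of $\phi_i^*(y_i)$. Their coefficients lie in both $\Lambda$ and $\Lambda'$, a contradiction.
\end{proof}

By uniqueness, $\NF$ commutes with homomorphisms of admissible $\kappa$-algebras, and with multiplication of the variables by $q_0$-th powers.

Give $R[\tau]$, or the ring $R\langle\tau\rangle$ of convergent series, the Gauss norm of some polyradius. By (\ref{Adm}) we have
\begin{equation}\label{Aniso}
\|\phi_i^*(z)\|=\max_j\|z_j\|^{p^{d_{ij}}},\qquad\|(\phi_i-\phi_i^*)(z)\|\le\max(1,\|\phi_i^*(z)\|^{1/p}).
\end{equation}

\begin{Lemma}\label{Bound}
Suppose that $\Phi(x,y)=h$ over $R\langle\tau\rangle$, where $h$ is a reduced polynomial. Then
\begin{equation}\label{Bd}
\|\phi_i^*(y_i)\|\le\max(1,\|x_i+f_i-h_i(0)\|).
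\end{equation}
Consequently $s(y)$ and $s(h)$ are at most $C\max(s(x),s(h(0)))$. The same holds for the first $i$ coordinates alone.
\end{Lemma}

\begin{proof}
We have $(h_i-h_i(0))-\phi_i^*(y_i)=x_i+f_i-h_i(0)+(\phi_i-\phi_i^*)(y_i)$. By orthogonality, the left side has norm at least $\|\phi_i^*(y_i)\|$. Now apply (\ref{Aniso}) and induction on $i$.
\end{proof}

When there are no variables, this says that an arrow between points of size at most $a$ has size at most $Ca$. This special case only uses (\ref{Aniso}), so it also holds over $R\langle\tau\rangle$. The lemma further shows that $\NF$ preserves integrality, and so commutes with reduction.

We will use Newton's lemma in the following form (the smooth case of the lifting lemma of \cite{El}). Let $Y\rightarrow S$ be a smooth morphism of affine $\kappa$-schemes of finite type, with fixed coordinates and equations. There is a constant $c$ with the following property, over any henselian valued extension of $\kappa$ or Tate algebra over $F$. Suppose that a point of $S$ and a tuple $z$ have size at most $a$, and that $z$ satisfies the equations of the fiber with error $\theta<e^{-ca}$. Then the fiber has a point within $\theta e^{ca}$ of $z$. Since the $\phi_i$ are separable, we have in particular that
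\begin{equation}\label{Newton}
s(x),s(x')\le a\mbox{ and }\|x-x'\|<e^{-Ca}\mbox{ imply }\cT_x\cong\cT_{x'}.
\end{equation}

\section{Best approximation}

Fix a finitely generated field $\kappa_0\subset\kappa$ containing $b$, over which the presentation and $o$ are defined. We assume that it contains the $q_0$-th roots of the entries of the matrices which relate the bases chosen above to the basis $b^I$.

Let $E$ be a valued field containing $\kappa_0$. A point $g\in E^r$ is optimal over $E$ if for each $i$, either $|g_i|\le1$ or $|g_i-\phi_i^*(z)|\ge|g_i|$ for all $z$ over $E$.

\begin{Lemma}\label{Best}
Suppose that $E$ is a chart containing $\kappa_0$, or a spherically complete admissible extension of $G$. Then from every $x\in E^r$ there is an arrow over $E$ to an optimal point $g$ with $s(g)\le Cs(x)$.
\end{Lemma}

\begin{proof}
An arrow whose only nonzero block is $y_i$ adds $\phi_i(y_i)$ to $x_i$ and fixes the earlier coordinates. So it suffices to treat one polynomial $\phi=\phi^*+\phi'$ and one element $\omega\in E$.

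Since $E$ has an orthonormal basis over $E^{q_0}$, there is an $E^{q_0}$-linear projection $\pi$ of norm 1 onto the image of $\phi^*$. Let $\lambda=(\phi^*)^{-1}\pi$, and define
$$
z^{(0)}=0,\qquad z^{(n+1)}=\lambda(\omega-\phi'(z^{(n)})).
$$
Let $A=\max(1,|\omega|)$. By (\ref{Aniso}), $|\phi^*(z^{(n+1)}-z^{(n)})|\le A^{1/p^n}$. Suppose that there is a $z$ with $|\phi^*(z-z^{(n)})|\le A^{1/p^n}$ for all $n$. Then $|\phi^*(z)|\le A$, and $g=\omega-\phi(z)$ satisfies $|\pi(g)|\le1$. So $g$ is optimal.

Such a $z$ exists if $E$ is spherically complete. If $E$ is a chart, it suffices to show that the coordinates of the $z^{(n)}$ lie in a finite dimensional $M$-subspace, because such a space is spherically complete.

Choose a finitely generated $M$-algebra $B$ with quotient field $E$ which contains $\omega$ and the coefficients of $\phi$. It is finite over $B^{q_0}$, so after inverting one element it is stable under the components $\lambda_j$ of $\lambda$. Let $B_D$ be the span of the monomials of degree at most $D$ in a set of generators $w$. An element of $B_D$ is a sum of terms $b^Iw^{\alpha}f^{q_0}$ with $I,\alpha<q_0$ and $f\in B_{D/q_0}$. We have
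$$
\lambda_j(b^Iw^{\alpha}f^{q_0})=\lambda_j(b^Iw^{\alpha})f^{q_0/p^{d_j}}.
$$
Thus $\lambda_j(B_D)\subset B_{c+D/p^{d_j}}$ and $\phi'\lambda(B_D)\subset B_{c+D/p}$, for some $c$ independent of $D$. So the degrees of the $z^{(n)}$ are bounded.
\end{proof}

From now on $T$ is a $U$-torsor over $G$ with a fixed point in $T(F)$. If $T\cong\cT_g$, this point gives an arrow from $g$ to $o$ over $F$.

Suppose that $L\subset R$ are admissible, $L$ is a valued field, and $g\in L^r$ has an arrow to $o$ over $R$. Let $\eta$ be the size of $(g_1,\ldots,g_{i-1})$. By Lemma \ref{Bound} and (\ref{Aniso}),
\begin{equation}\label{Kill}
\mbox{the $\Lambda'_{i,d}$-component of $g_i$ has size at most }\max(C\eta,s(g_i)/p).
\end{equation}
This component is the same in $L$ as in $R$. So by subtracting a value of $\phi_i$ on $L$, we can reduce $s(g_i)$ to this bound. Repeating this with $L=G$ and $R=F$, we see that
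\begin{equation}\label{Small}
\mbox{for every $a>0$ there is a $g\in G^r$ with $T\cong\cT_g$ and $s(g)\le a$.}
\end{equation}

\section{Monodromy}

Let $N$ be a spherically complete admissible extension of $G$. Give $R_N=F\otimes_GN$ the seminorm
$$
\|f\|=\inf\{|c|\mid c\in G,\ f\in c(\cO_F\otimes_{\cO_G}\cO_N)\}.
$$
The inclusions of $F$ and $N$ are isometric, since the two fields have a common valued extension over $G$. The decomposition (\ref{Adm}) says that the relative Frobenius over $\FF_p(b)$ is an isomorphism. This holds for $\cO_F$, $\cO_G$ and $\cO_N$, and so for the tensor product. Thus $R_N$ is admissible.

Choose an optimal $c\in N^r$ with $T_N\cong\cT_c$. By (\ref{Kill}) and induction on $i$, $c$ is integral. The point of $T(F)$ gives an arrow between $o$ and $c$ over $R_N$, which is integral by Lemma \ref{Bound}. Its reduction is a point
$$
w_N\in\cT_{\overline c}(\overline{R_N}).
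$$
Let $Y_N$ be its schematic image in the $\overline N$-scheme $\cT_{\overline c}$. When $N=F$ we take $c=o$, with the given trivialization, and write $U'=Y_F\subset U$.

\begin{Lemma}\label{Mon}
$U'$ is a smooth subgroup of $U$. If $U'=U$, then $Y_N=\cT_{\overline c}$ for all $N$. In general, $T$ contains a $U'$-torsor over $G$ which has an $F$-point.
\end{Lemma}

\begin{proof}
Give $F\otimes_GF\otimes_GN=R_F\otimes_FR_N$ the analogous seminorm. Elements of $R_F$ or $R_N$ whose reductions are independent over $\kappa$ are orthonormal over $F$. By the Hahn--Banach theorem \cite{In}, they have dual functionals of norm 1. Hence $\overline{R_F}\otimes_{\kappa}\overline{R_N}$ injects into the reduction of the triple product. There, the copy of $w_N$ from the first factor $F$ is the product of the copy from the second factor with $w_F$. Thus $Y_NU'\subset Y_N$. Since $Y_N$ is not empty, this proves the second statement.

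Taking $N=F$, we see that $U'$ is a nonempty closed subscheme of $U$ which is stable under multiplication, so it is a subgroup. It is geometrically reduced since $\overline{R_F}$ is admissible. Thus it is smooth.

Let $\theta<1$ bound the equations of $U'$ at the point of $U(R_F)$ which reduces to $w_F$. Choose $g$ as in (\ref{Small}), for a small $a$. The scheme $\cT/U'$ is affine, and $\cT\rightarrow\cT/U'\rightarrow\AA^r$ are smooth. Let $z$ be the tuple of coordinates of the image in $\cT/U'$ of our point of $\cT_g(F)$. With a constant $c'$ independent of $a$, we have
$$
s(z)\le c'a,\qquad\|z\otimes1-1\otimes z\|\le\theta e^{c'a}.
$$

For $f\in F$ we have ${\rm dist}(f,G)\le\|f\otimes1-1\otimes f\|$. Indeed, if $|v|\le{\rm dist}(f,G)$, then $1\mapsto1$, $f\mapsto f+v$ extends to a $G$-linear map $F\rightarrow F$ of norm 1 by Hahn--Banach, and we apply this map to the second factor.

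So $z$ is within about $\theta e^{c'a}$ of a tuple over $G$. When $a$ is small, Newton's lemma gives a $G$-point of $T/U'$ within $\theta^{1/2}$ of $z$. A second application lifts this point to $T(F)$. Its fiber in $T$ is the required torsor.
\end{proof}

\section{The critical disc}

In this section we assume that $U'=U\ne1$. Then $T$ is not isomorphic to $\cT_g$ for any integral $g\in G^r$. For otherwise the arrow from $g$ to $o$ would be integral, hence congruent to a tuple over $\kappa$, and we would have $w_F=1$.

Let $Q>q_0$ be a power of $p$, to be fixed below. A chart $E$ is deep if $\kappa_0\subset ME^Q$. Suppose that $E$ is deep, that $g$ is optimal over $E$ and that $T\cong\cT_g$. Let $y$ be the arrow from $g$ to $o$ over $F$. For each direction $\nu$, put
\begin{equation}\label{Taylor}
g_{\nu}(\sigma)=\sum_{i<Q}D_{\nu}^{(i)}(g)\sigma^i,\qquad h_{\nu}=\NF(\Phi(g_{\nu},y))\in F[\sigma]^r.
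\end{equation}
Thus $h_{\nu}(0)=o$. Let $\delta(g)\ge0$ be the least number such that all $h_{\nu}$ are integral on the disc $|\sigma|\le e^{-\delta(g)}$.

\begin{Lemma}\label{Radius}
We have $s(g)\le C\delta(g)$, where $C$ does not depend on $Q$.
\end{Lemma}

\begin{proof}
Let $\eta$ be the size of $(g_1,\ldots,g_{i-1})$. By Lemma \ref{Bound}, the terms $f_i$ which occur in (\ref{Taylor}) have size at most $C\eta$ on the unit disc. It suffices to show that $s(g_i)\le q_0\delta(g)$ whenever $s(g_i)>C\eta$. Choose $a\in M^{q_0}$ with $|a|=|g_i|$, and let $\omega\in\overline E$ be the residue of $g_i/a$. We have $\omega\in\Lambda_{i,d}(\kappa)$ by (\ref{Kill}). Since $g$ is optimal, $\omega$ is not a value of $\phi_i^*$ on $\overline E$.

By (\ref{Aniso}) and (\ref{Bd}), the coefficient of $\sigma^{p^l}$ in the $i$-th coordinate of $h_{\nu}$ is the $\Lambda'_{i,l}$-component of $D_{\nu}^{(p^l)}g_i$, up to terms smaller than $|g_i|$. If one of these coefficients with $l<d$ has absolute value $|g_i|$, we are done. Otherwise,
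\begin{equation}\label{Der}
D_{\nu}^{(p^l)}\omega\in\Lambda_{i,l}(\kappa)\mbox{ for all $\nu$ and all }l<d.
\end{equation}
Since $E$ is deep, the $c_{ij}$ are constants for these derivatives. So (\ref{Der}) for a given $l$ is preserved when we subtract a term $c_{ij}z^{p^{d_{ij}}}$ with $z\in\overline E$ and $d_{ij}\le l$.

Suppose that $\omega\in k\overline E^{p^l}$, as is true for $l=0$. The $\kappa^{p^l}$-space $\Lambda_{i,l}(\kappa)$ has a basis consisting of elements $c_{ij}b^{Ip^{d_{ij}}}$. Extend it by monomials in $b$ to a basis $\{\beta\}$ of $\kappa$ over $\kappa^{p^l}$. By the choice of $\kappa_0$, we have $\omega=\sum\beta\omega_{\beta}^{p^l}$ with $\omega_{\beta}\in\overline E$. Subtract the terms with $\beta\in\Lambda_{i,l}(\kappa)$.

If $l<d$, then (\ref{Der}) shows that the remaining $\omega_{\beta}$ are killed by all $D_{\nu}^{(1)}$. So they are in $k\overline E^p$, and the new $\omega$ is in $k\overline E^{p^{l+1}}$. When we reach $l=d$, no terms remain. Thus the original $\omega$ is a value of $\phi_i^*$ on $\overline E$, a contradiction.
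\end{proof}

In particular $\delta(g)>0$. So some $h_{\nu}$ has nonconstant reduction on the disc $|\sigma|\le e^{-\delta(g)}$. A nonconstant reduced element of $\kappa[\sigma]^r$ has no arrow to a constant. Indeed, such an arrow could be made pointed by composing with a constant arrow, contradicting Lemma \ref{Normal}.

We now fix a natural number $L$ and a chart $E$ such that $E_0=ME^{p^L}$ is deep and $T$ has a representative in $E_0^r$. Let $E_j=ME^{p^{L-j}}$ for $0\le j\le L$, with the coordinates induced from $E$. Let $g$ be an optimal representative of $T$ over $E_0$, and let $\delta=\delta(g)$. Choose $\rho\in M^{q_0p^L}$ with $|\rho|=e^{-\delta}$. Choose $\nu$ such that the reduction
$$
P(\sigma)\in\kappa[\sigma]^r\quad\mbox{of}\quad h_{\nu}(\rho\sigma)
$$
is not constant. It is reduced, and has degree at most $CQ$.

\begin{Proposition}\label{Degree}
There are $Q$, $l_0$ and $D_0$, depending only on the presentation, such that $\NF(P(\sigma+\tau^{p^l}))$ has degree at most $D_0$ in $\tau$ whenever $l_0\le l\le L$.
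\end{Proposition}

\begin{proof}
All points and arrows to which we apply a flow will have size at most $C\delta$, where $C$ does not depend on $Q$ or $L$. We use flows whose parameter on $E_0$ has norm at most $e^{-\delta/2}$. Such a flow moves the coefficients of $\Phi$ by at most $e^{-Q\delta/2}$. The truncation in (\ref{Taylor}) causes an error of at most $e^{C\delta-Q\delta/2}$. We fix $Q$ so large that (\ref{Newton}) applies to these errors. Then, over the relevant Tate algebra, the flows carry isomorphic points to isomorphic points, and truncation does not change the isomorphism class.

Let $g^{(j)}$ be an optimal point over $E_j$, obtained from $g$ by Lemma \ref{Best}, and let $\delta_j=\delta(g^{(j)})$. We claim that $\delta_j\le\delta/p^j$. Suppose not, and consider the disc $|\tau|\le e^{-\delta_j}$ in a direction $\mu$ in which the polynomial (\ref{Taylor}) of $g^{(j)}$ has nonconstant reduction. Truncation is harmless for $g^{(j)}$ on this disc, by Lemma \ref{Radius}. So this polynomial is isomorphic there to $h_{\mu}(\tau^{p^j})$, which has constant reduction. The isomorphism is integral, and its reduction gives a contradiction. Thus by Lemma \ref{Radius},
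\begin{equation}\label{Decay}
s(g^{(j)})\le C\delta/p^j.
\end{equation}

Let $z$ be the arrow from $g$ to $g^{(j)}$, and let $H=\NF(\Phi(g_{\nu},z))\in G[\sigma]^r$. The polynomial $\Phi(g_{\nu},z)$ has degree at most $CQ$ and coefficients in $E_j$. So the algorithm of Lemma \ref{Normal} decomposes coefficients a bounded number of times. Each time, it passes from $E_i$ to at most $E_{i+d}$. Hence $H$ and the arrow to it are defined over $E_{j+l_0}$, where $l_0$ depends only on the presentation.

Now $H(0)=g^{(j)}$, and $H$ is isomorphic to $h_{\nu}$ over $F[\sigma]$. By Lemma \ref{Bound} and (\ref{Decay}), $H$ has size at most $C\delta/p^j$ on $|\sigma|\le e^{-\delta}$.

Let $l=j+l_0\le L$ and $q=p^l$. Apply the flow of $E_l$ in direction $\nu$ to the coefficients of $H$ and $g_{\nu}$, on the bidisc
\begin{equation}\label{Bidisc}
|\sigma|\le e^{-\delta},\qquad|\tau|\le e^{-\delta/2q}.
\end{equation}
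The image of $H$ still has size at most $C\delta/p^j$. The image of $g_{\nu}(\sigma)$ is $g_{\nu}(\sigma+\tau^q)$, up to the truncation error. So the image of $H$ is isomorphic to $H'=\NF(h_{\nu}(\sigma+\tau^q))$. Since $H'(0)=o$, Lemma \ref{Bound} shows that $H'$ has size at most $Cp^{l_0}\delta/q$ on (\ref{Bidisc}).

On the smaller bidisc where $|\tau|\le e^{-\delta/q}$, the polynomial $H'$ is integral. After scaling by $\rho$ and $\rho^{1/q}$, its reduction is $\NF(P(\sigma+\tau^q))$. A term of degree $m$ in $\tau$ which survives in this reduction has size $m\delta/2q$ on (\ref{Bidisc}). Thus $m\le2Cp^{l_0}$.
\end{proof}

We will use the following theorem of Brauer \cite{Br}. Suppose that over a field, diagonal forms of each degree have nontrivial zeros when the number of variables is large. Then a given number of forms of given positive degrees have a common nontrivial zero, when the number of variables is large. This applies to a separable closure $\kappa^s$. Indeed, more than $[\kappa:\kappa^{p^a}]$ elements of $\kappa^s$ are dependent over its $p^a$-th powers, and $\kappa^s$ contains all roots of order prime to $p$.

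\begin{Proposition}\label{Action}
Suppose that $L$ is sufficiently large in terms of $\kappa$ and the presentation. Then there is a nonzero additive polynomial $\psi\in\kappa[\tau]$ such that
\begin{equation}\label{Inv}
\NF(P(\sigma+\psi(\tau)))=P(\sigma).
\end{equation}
\end{Proposition}

\begin{proof}
Let
$$
P^*(\sigma,\tau_{l_0},\ldots,\tau_L)=\NF\Big(P\Big(\sigma+\sum_{l=l_0}^L\tau_l^{p^l}\Big)\Big).
$$
For each $l$, we can also compute $P^*$ by substituting $\sigma+\sum_{m\ne l}\tau_m^{p^m}$ for $\sigma$ in $\NF(P(\sigma+\tau_l^{p^l}))$ and taking the normal form. So by Proposition \ref{Degree} and Lemma \ref{Normal}, the degree of $P^*$ in each variable is bounded independently of $L$. By Lemma \ref{Normal}, a monomial of $P^*$ involves at most $C\deg P$ variables. Hence the total degree of $P^*$ has a bound $D$ which does not depend on $L$.

Substitute $\tau_l=a_l\tau$. For $m\ge1$, the coefficients of $\sigma^i\tau^m$ are forms of degree $m\le D$ in the $a_l$. There are at most $rD(D+1)$ of them. For large $L$, they have a common nontrivial zero over $\kappa^s$. Since $P^*(\sigma,0)=P(\sigma)$, the polynomial $\sum(a_l\tau)^{p^l}$ is a nonzero solution of (\ref{Inv}) over $\kappa^s$.

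The additive solutions of (\ref{Inv}) are closed under sums, and under $\psi(\tau)\mapsto\psi(a\tau)$. So they form a nonzero $\kappa^s$-vector space, on which the Galois group of $\kappa$ acts semilinearly with open stabilizers. By Galois descent, it has a nonzero invariant vector.
\end{proof}

\begin{Proposition}\label{Move}
With $L$ as in Proposition \ref{Action}, there is a nontrivial finite central subgroup scheme $Z\subset U$ with the following property. Suppose that $\iota:G\rightarrow N$ is an embedding with $N\in\cN$, under which $T/Z$ has an $N$-point. Then there is an embedding $\iota':E_0\rightarrow N$, inducing the same map of residue fields, under which $\cT_g$ has an $N$-point.
\end{Proposition}

\begin{proof}
Let $X=\cT_P$, a torsor over $\AA^1_{\kappa}$. By (\ref{Inv}), there is a pointed isomorphism $X_{\sigma}\rightarrow X_{\sigma+\psi(\tau)}$. Pointed isomorphisms are unique by Lemma \ref{Normal}. So this is an action of $\Ga$ on $X$, which commutes with $U$ and covers translation by $\psi$. The kernel $K$ of $\psi$ acts on $X_0=U$ through a homomorphism $\chi:K\rightarrow U$. Let $Z=\chi(K)$. If $Z$ were trivial, then the orbit of $1\in X_0$ would be a section of $X$, which is impossible since $P$ is reduced and nonconstant.

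Let $N$ be any spherically complete admissible extension of $G$. Let $y_N$ be an arrow from $g$ to an integral point $c\in N^r$, and put $h_N=\NF(\Phi(g_{\nu},y_N))$. It is isomorphic to $h_{\nu}$ over $R_N[\sigma]$. By Lemma \ref{Bound}, $h_N(\rho\sigma)$ is integral on the unit disc. Its reduction defines a torsor $X^N$ over $\AA^1_{\overline N}$. We obtain an isomorphism $X\cong X^N$ over $\overline{R_N}[\sigma]$ which takes $1\in X_0$ to $w_N$.

Thus $X^N$ satisfies (\ref{Inv}) over $\overline{R_N}$, and hence over $\overline N$. So $\Ga$ acts on $X^N$ over $\overline N$, and the isomorphism is equivariant by uniqueness. The identity
\begin{equation}\label{Central}
a\cdot w=w\chi(a)\qquad(a\in K)
\end{equation}
holds for $w=w_N$. By Lemma \ref{Mon}, it holds on all of $X_0^N$. Since the action of $K$ commutes with $U$, we conclude that $Z$ is central. Further, for $v\in\overline N$ the fiber $X_v^N$ is the twist of $X_0^N$, through $\chi$, by the $K$-torsor $\psi^{-1}(v)$.

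Now suppose that $T/Z$ has an $N$-point. Then $X_0^N/Z$ has an $\overline N$-point. To see this, divide $U/Z$ by its split part and apply Lemma \ref{Pres} to the quotient. The torsor obtained from $\cT_c$ over $\cO_N$ is represented by an integral point, and an arrow over $N$ which trivializes it is integral by Lemma \ref{Bound}.

Thus $X_0^N$ is induced from a $Z$-torsor. We have an exact sequence
$$
0\rightarrow Z\rightarrow\Ga/\ker\chi\stackrel{\psi}{\rightarrow}\Ga\rightarrow0,
$$
and $\Ga/\ker\chi\cong\Ga$. So every $Z$-torsor over $\overline N$ is induced from some $\psi^{-1}(v)$. Hence there is a $v$ such that $X_v^N$ has an $\overline N$-point.

Lift $v$ to $\tilde v\in\cO_N$, and define
$$
\iota'(f)=\sum_i\iota(D_{\nu}^{(i)}f)(\rho\tilde v)^i\qquad(f\in E_0).
$$
This is an embedding with the same residue map as $\iota$. There is an arrow of size at most $C\delta$ from $g_{\nu}(\rho\tilde v)$ to $h_N(\rho\tilde v)$. Apply the same tuple to $\iota'(g)$, with the coefficients of $\Phi$ now mapped by $\iota'$. By the choice of $Q$, the result is an integral point congruent to $h_N(\rho\tilde v)$. So under $\iota'$, the torsor $\cT_g$ extends to a smooth $\cO_N$-scheme with special fiber $X_v^N$. It has a point by Hensel's lemma.
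\end{proof}

\section{Specialization of unipotent torsors}\label{Final}

\begin{Theorem}\label{Main}
Let $M$ be a spherically complete valued field of characteristic $p>0$ and rank 1, with divisible value group and a coefficient field $k$ such that $[k:k^p]<\infty$. Suppose that $k\prec_{\exists}\kappa$, that $U$ is a unipotent group scheme of finite type over $\kappa$, and that $T$ is a $U$-torsor over $M\kappa$ which has a point in an immediate extension of $M\kappa$. Then $T$ has a point in a valued extension $N$ of $M\kappa$ such that $M\prec_{\exists}N$. If $U$ is smooth and connected, then $M$ is existentially closed in the function field of $T$.
\end{Theorem}

\begin{proof}
If $k$ is finite, then $\kappa=k$ and $M\kappa=M$ has no proper immediate extension, so we take $N=M$. Suppose that $k$ is infinite, and let $F$ be the given immediate extension. Embed $\kappa$ over $k$ in an ultrapower $\kappa'$ of $k$. Replace $\kappa$ with $\kappa'$, and $F$ with a spherically complete immediate extension of $F\kappa'$. We are then in the situation of Section \ref{Setup}.

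By Lemma \ref{Ultra}, it suffices to prove the following statement, for all unipotent $U$ over $\kappa$ and all $U$-torsors $T$ over $G$ with $T(F)\ne\emptyset$:
\begin{equation}\label{Goal}
\mbox{there is an embedding $G\rightarrow N$ with $N\in\cN$ and $T(N)\ne\emptyset$.}
\end{equation}
Suppose that (\ref{Goal}) fails, and choose a counterexample with $\dim U$ minimal.

The extensions $F/G$ and $G/\kappa$ are separable. The largest geometrically reduced closed subscheme commutes with products and with separable extensions (Lemma C.4.1 \cite{CGP}). Replacing $U$ and $T$ with these subschemes, we may assume that $U$ is smooth. The image of our point in the finite scheme $T/U^0$ is $G$-rational, since $G$ is algebraically closed in $F$. So we may assume that $U$ is connected.

By minimality, $U$ has no split part, and so is wound. It is nontrivial by Lemma \ref{Ultra}. By Lemma \ref{Mon} and minimality, $U'=U$.

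We claim that $T/Z$ is a counterexample for some nontrivial finite central $Z\subset U$. Suppose not. Fix $x\in G^r$ with $T\cong\cT_x$. Let $\Sigma$ be a finite subset of $G$ which contains the coordinates of $x$. With $L$ as in Proposition \ref{Action}, choose a chart $E$ such that $E_0=ME^{p^L}$ is deep and contains $\Sigma$. Choose the optimal point $g$ to be isomorphic to $x$ over $E_0$.

By Proposition \ref{Move} and our supposition, there are an embedding $\iota_{\Sigma}:E_0\rightarrow N_{\Sigma}$ with $N_{\Sigma}\in\cN$, and a solution $y_{\Sigma}$ over $N_{\Sigma}$ of $\Phi(x,y)=o$. The residue map of $\iota_{\Sigma}$ is that of an embedding of $G$. So the $\phi_i^*$ have no nontrivial zeros over $\overline{N_{\Sigma}}$, and (\ref{Aniso}) holds. Thus $s(y_{\Sigma})\le Cs(x)$, independently of $\Sigma$.

Take the reduced ultraproduct $N$ of the $N_{\Sigma}$, along an ultrafilter for which each element of $G$ lies in almost all $\Sigma$. The $\iota_{\Sigma}$ define an embedding $G\rightarrow N$, and the bounded family $(y_{\Sigma})$ defines a point of $T(N)$. This contradiction proves the claim.

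The group $U/Z$ is smooth and connected, of the same dimension as $U$. So it is wound by minimality, and we can repeat the argument with $T/Z$. We obtain an infinite sequence of isogenies with nontrivial kernels between wound groups, contradicting Lemma \ref{Chain}. This proves (\ref{Goal}).

Finally, suppose that the original group $U$ is smooth and connected. Since $N$ is complete and nontrivially valued, $T(N)$ is Zariski dense in $T_N$. So every finitely generated $M$-subalgebra of the function field of $T$ has an $M$-homomorphism to $N$, and hence one to $M$.
\end{proof}

\end{document}
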